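# Classifying team-based modal logics: expressive power and interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the team-based modal logics that have Craig interpolation. There are continuum many extensions of modal logic by atoms and propositional connectives that respect bisimulation and the empty team property. Up to expressive equivalence, exactly four have interpolation: modal logic itself, modal dependence logic, modal inclusion logic, and the combination of the last two. We also determine the expressive power of modal independence logic, and of every extension of modal logic by atoms and the global disjunction. Modal independence logic can impose any condition on teams with at least three worlds up to bounded bisimulation. On smaller teams it is constrained by hypergraph 2-colourability, and it lacks interpolation.

## 1 Introduction

In this article, we determine which team-based modal logics have Craig interpolation, and we characterize the expressive power of modal independence logic. Team semantics is due to Hodges [11] and was brought to modal logic by Väänänen [18]. A formula is evaluated in a set of worlds, a *team*, and can therefore describe how truth values vary between worlds. The three main tools for this are dependence atoms [18], inclusion atoms [6] and independence atoms [8]. Adding them to the usual modal logic $\mathcal{ML}$ gives *modal dependence logic* $\mathcal{ML}(\mathrm{dep})$, *modal inclusion logic* $\mathcal{ML}(\subseteq)$ and *modal independence logic* $\mathcal{ML}(\perp)$.

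For an illustration, take as a team the log of a ferry company, with one world for each scheduled crossing. The atom $\mathrm{dep}(\mathtt{Storm};\mathtt{Cancelled})$ says that the weather settles whether a crossing is cancelled. It remains true when entries are deleted. The atom $\top\subseteq\mathtt{Cancelled}$ says that some crossing was cancelled, unless the log is empty. It remains true when two logs satisfying it are merged. The atom $\mathtt{Weekend}\perp\mathtt{Cancelled}$ says that learning whether a crossing falls on a weekend rules out nothing about its cancellation. Both deleting and merging can make it false.

The first two closure properties describe their logics completely. Consider team properties that contain the empty team and are invariant under bounded bisimulation. Among these, $\mathcal{ML}(\mathrm{dep})$ defines exactly the downward closed ones [9] and $\mathcal{ML}(\subseteq)$ exactly the union closed ones [10]. An analogous theorem for modal logic with Boolean negation is proved in [13]. Anttila, Häggblom and Yang [2] turned the normal form behind the second result into complete axiomatizations of $\mathcal{ML}(\subseteq)$ and two equivalent logics. D'Agostino [3] proved uniform interpolation for $\mathcal{ML}(\mathrm{dep})$, $\mathcal{ML}(\subseteq)$ and related logics.

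This work leaves two questions. The first is whether these logics are distinguished among all team-based modal logics, or are merely the ones that have been studied. The second is what $\mathcal{ML}(\perp)$ can express. That logic was introduced in [12], and we know of no earlier characterization of it. The corresponding propositional question is left open in [21].

Our answer to the first question is Theorem 4.1. Extend $\mathcal{ML}$ by any set of atoms and propositional connectives that respect bisimulation and the empty team property. The resulting logic has Craig interpolation if and only if it is expressively equivalent to one of
$$\mathcal{ML},\qquad \mathcal{ML}(\mathrm{dep}),\qquad \mathcal{ML}(\subseteq),\qquad \mathcal{ML}(\mathrm{dep},\subseteq).$$
The same holds over the frames of $\mathsf T$, $\mathsf{K4}$, $\mathsf{S4}$ and $\mathsf{S5}$. Thus interpolation forces expressive completeness. In particular, $\mathcal{ML}(\subseteq)$ is the only union closed proper extension of $\mathcal{ML}$ of this kind with interpolation, and $\mathcal{ML}(\perp)$ does not have interpolation. The model for this result is Maksimova's classification of the superintuitionistic logics with interpolation [17].

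The second question is answered by Theorem 3.11, which gives two combinatorial conditions that are necessary and sufficient for definability in $\mathcal{ML}(\perp)$. They only ever force a property to contain certain teams of one or two worlds, up to bounded bisimulation. One of them is a colouring condition, and no closure condition with a bounded number of premises can replace it. On the way, we classify all extensions of $\mathcal{ML}$ by atoms and the global disjunction (Theorem 3.8).

Section 2 sets up the logics. Section 3 contains the results on expressive power and Section 4 those on interpolation. Section 5 discusses their scope and some remaining questions.

## 2 Preliminaries

In this section, we fix a syntax that covers arbitrary atoms and connectives, and recall what we need about bisimulation.

*Classical formulas* $\alpha,\beta$ are built from propositional symbols and $\bot$ using $\neg,\wedge,\vee,\Diamond,\Box$. We put $\top:=\neg\bot$, $\bigvee\emptyset:=\bot$ and $\bigwedge\emptyset:=\top$. A *team* of a Kripke model $M=(W,R,V)$ is a subset of $W$. We write $R[w]$ for the set of successors of $w$, and $R[T]$ for $\bigcup_{w\in T}R[w]$. A *successor team* of $T$ is a subset of $R[T]$ that meets $R[w]$ for every $w\in T$. For a sequence $\mathsf a$ of classical formulas, $\mathsf a(w)$ is the tuple of their truth values at $w$, and $\mathsf a[T]:=\{\mathsf a(w)\mid w\in T\}$.

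**Definition 2.1.** A *family* on a set $W$ is a set of subsets of $W$ that contains $\emptyset$. For $f:W\to W'$ and a family $P$ on $W'$, let $f^*P:=\{T\subseteq W\mid f[T]\in P\}$.

An *atom* of arity $r$ is a family on $\{0,1\}^r$. A *connective* $c$ of arity $n$ assigns to each set $W$ an $n$-ary operation $c_W$ on the families on $W$, in such a way that for every $f:W\to W'$,
$$c_W(f^*P_1,\dots,f^*P_n)=f^*c_{W'}(P_1,\dots,P_n).\tag{1}$$

Our atoms are the generalized atoms of [12, 14] that ignore multiplicities and hold in the empty team. Equation (1) says that a connective, too, cannot count copies of a world.

**Definition 2.2.** For a set $\mathcal C$ of atoms and connectives, the syntax of $\mathcal{ML}(\mathcal C)$ is
$$\phi::=\alpha\mid D(\mathsf a)\mid c(\phi,\dots,\phi)\mid\phi\wedge\phi\mid\phi\vee\phi\mid\Diamond\phi\mid\Box\phi\qquad(D,c\in\mathcal C).$$
The family $\|\phi\|_M$ of teams $T$ with $M,T\models\phi$ is given by:

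- $T\models\alpha$ iff $\alpha$ is true at every world of $T$.
- $T\models D(\mathsf a)$ iff $\mathsf a[T]\in D$.
- $\|c(\phi_1,\dots,\phi_n)\|_M=c_W(\|\phi_1\|_M,\dots,\|\phi_n\|_M)$.
- $T\models\phi\wedge\psi$ iff $T\models\phi$ and $T\models\psi$.
- $T\models\phi\vee\psi$ iff $T=T_1\cup T_2$ for some $T_1\models\phi$ and $T_2\models\psi$.
- $T\models\Diamond\phi$ iff some successor team of $T$ satisfies $\phi$.
- $T\models\Box\phi$ iff $R[T]\models\phi$.

This is the lax semantics, and on compound classical formulas the clauses agree with the first one. As in [2], atoms take arbitrary classical formulas as arguments. Every formula holds in the empty team, so $\phi$ entails $\phi\vee\psi$. Substituting classical formulas for propositional symbols preserves equivalences.

We write $\phi(X)$ if all symbols of $\phi$ lie in $X$. Modal depth is defined as usual, counting modalities inside atoms. Formulas of depth $0$ are *modality-free*.

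**Example 2.3.** The standard atoms are the following.

- $T\models\mathrm{dep}(\mathsf a;\beta)$ iff any two worlds of $T$ that agree on $\mathsf a$ agree on $\beta$. For empty $\mathsf a$ we write $\mathrm{dep}(\beta)$.
- $T\models\mathsf a\subseteq\mathsf b$ iff $\mathsf a[T]\subseteq\mathsf b[T]$. We write $\triangledown\beta$ for $\top\subseteq\beta$. It says that $T$ is empty or has a world satisfying $\beta$.
- $T\models\mathsf a\perp_{\mathsf c}\mathsf b$ iff for all $w,w'\in T$ that agree on $\mathsf c$, some world of $T$ agrees with $w$ on $\mathsf c$ and $\mathsf a$ and with $w'$ on $\mathsf b$. We omit $\mathsf c$ if it is empty. Note that $\beta\perp\beta\equiv\mathrm{dep}(\beta)$.

The *global disjunction* $\sqcup$ is the connective given by $\|\phi\sqcup\psi\|_M=\|\phi\|_M\cup\|\psi\|_M$. Intuitionistic implication and the two might operators of [2] are also connectives, and $\wedge$ and $\vee$ satisfy (1).

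It is convenient to handle bounded bisimulation through types. For a finite set $X$ of symbols, let
$$W_0:=\mathcal P(X)\times\{\emptyset\},\qquad W_{k+1}:=\mathcal P(X)\times\mathcal P(W_k).$$
Then $W_k\subseteq W_{k+1}$. If $v$ is the set of symbols of $X$ true at $w$, the *$k$-type* of $w$ over $X$ is defined by $\mathrm{tp}_0(w):=(v,\emptyset)$ and $\mathrm{tp}_{k+1}(w):=(v,\mathrm{tp}_k[R[w]])$. Two worlds are $k$-bisimilar iff they have the same $k$-type. Two teams are $k$-bisimilar iff they have the same set of $k$-types. Each $a\in W_k$ has a classical *Hintikka formula* $\chi_a(X)$ of depth at most $k$, true at exactly the worlds of $k$-type $a$.

Let $M_k$ be the model with domain $W_k$ in which $(v,S)$ satisfies exactly the symbols in $v$ and has $S$ as its set of successors. It has no infinite paths, and each of its worlds is its own $k$-type.

**Lemma 2.4.** *If $\phi(X)$ has depth at most $k$, then $M,T\models\phi$ iff $M_k,\mathrm{tp}_k[T]\models\phi$.*

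*Proof.* It suffices to show, by induction on $\phi$, that there is a family $P$ on $W_k$ with $\|\phi\|_M=\mathrm{tp}_k^*P$ for all $M$. This is clear for classical formulas and atoms. For connectives, $\wedge$ and $\vee$, it follows from (1).

For the modalities, note that $\mathrm{tp}_{k-1}[R[T]]$ is the union of the second components of the types in $\mathrm{tp}_k[T]$. The sets of $(k-1)$-types of successor teams of $T$ are the subsets of this union that meet each of these components. Both depend only on $\mathrm{tp}_k[T]$. ∎

A *$k$-property* over $X$ is a class $\{(M,T)\mid \mathrm{tp}_k[T]\in P\}$, where $P$ is a family on $W_k$. We call $P$ its *family*. A *property* is a $k$-property for some $k$. Thus properties contain the empty team and are invariant under bounded bisimulation, and every formula defines one.

A family is *downward closed* if it contains all subsets of its members, and *union closed* if it contains all unions of its members. The operation $f^*$ preserves both conditions, and reflects them when $f$ is surjective. Hence a property satisfies one of them in every model iff its family does. Both conditions are preserved by $\wedge,\vee,\Diamond,\Box$ (see [9, 10]).

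Let $\mathbb E$ be the class of all properties, $\mathbb D$ that of the downward closed ones, and $\mathbb U$ that of the union closed ones. Let $\mathbb F:=\mathbb D\cap\mathbb U$. A logic is *expressively complete* for one of these classes if, for every finite $X$, its formulas $\phi(X)$ define exactly the properties over $X$ in the class.

## 3 Expressive power and normal forms

In this section, we first review the normal forms for the four classes above. We then treat arbitrary atoms in the presence of $\sqcup$, and finally $\mathcal{ML}(\perp)$.

### 3.1 $\mathcal{ML}(\mathrm{dep})$, $\mathcal{ML}(\subseteq)$ and $\mathcal{ML}(\mathrm{dep},\subseteq)$

Fix $X$ and $k$. For $A\subseteq W_k$ and $j\ge0$, define
$$\langle A\rangle:=\bigvee_{a\in A}\chi_a,\qquad \mathrm{one}:=\bigwedge_{a\in W_k}\mathrm{dep}(\chi_a),\qquad \mathrm{max}_j(A):=\underbrace{\mathrm{one}\vee\dots\vee\mathrm{one}}_{j}\vee\langle W_k\setminus A\rangle .$$
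These say, respectively, that all types in the team lie in $A$, that the team has at most one type, and that at most $j$ of its types lie in $A$. The last formula comes from [9, 20], and the normal form (iii) below from [2, 10].

**Proposition 3.1.** *The $k$-property with family $P$ is defined by*

1. *(i) $\langle\bigcup P\rangle$, if it is in $\mathbb F$;*
2. *(ii) $\bigwedge_{S\notin P}\mathrm{max}_{|S|-1}(S)$, if it is in $\mathbb D$;*
3. *(iii) $\bigvee_{S\in P}\big(\langle S\rangle\wedge\bigwedge_{a\in S}\triangledown\chi_a\big)$, if it is in $\mathbb U$;*
4. *(iv) $\bigwedge_{S\notin P}\big(\mathrm{max}_{|S|-1}(S)\vee\triangledown\langle W_k\setminus S\rangle\big)$, in all cases.*

*Proof.* By Lemma 2.4 we may work with teams $T$ of $M_k$. In (i), $P$ consists of all subsets of $\bigcup P$. In (ii), the conjunct for $S$ says that $S\not\subseteq T$. The formula in (iii) says that $T$ is a union of members of $P$.

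In (iv), the conjunct for $S$ says that $T\ne S$. Indeed, its first disjunct holds if $S\not\subseteq T$, and its second holds if $T\supsetneq S$. If $T=S$, the second disjunct can only receive the empty team, and the first is false in $T$. ∎

**Corollary 3.2.** *The logics $\mathcal{ML}$, $\mathcal{ML}(\mathrm{dep})$, $\mathcal{ML}(\subseteq)$ and $\mathcal{ML}(\mathrm{dep},\subseteq)$ are expressively complete for $\mathbb F$, $\mathbb D$, $\mathbb U$ and $\mathbb E$, respectively.*

### 3.2 $\mathcal{ML}(\mathcal D,\sqcup)$

Let $\mathcal D$ be a set of atoms. For the rest of Section 3, formulas are over $X$, and worlds and teams are those of $M_k$. In particular, $T\models\langle A\rangle$ iff $T\subseteq A$. The next lemma justifies this restriction.

**Lemma 3.3.** *Let $\mathcal L$ be $\mathcal{ML}(\mathcal D)$ or $\mathcal{ML}(\mathcal D,\sqcup)$. The $k$-property with family $P$ is definable in $\mathcal L$ iff $P=\|\phi\|_{M_k}$ for some $\phi\in\mathcal L$. It is then definable by a formula of depth at most $k$.*

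*Proof.* Necessity is clear. Suppose that $P=\|\phi\|_{M_k}$. Consider the subformulas $\Box\psi$ and $\Diamond\psi$ of $\phi$ that lie in the scope of exactly $k$ modalities, including those inside atoms. In $M_k$ they are evaluated only on subsets of $W_0$, whose worlds have no successors. So we may replace them by $\top$ and $\bot$, respectively. The result has depth at most $k$, and Lemma 2.4 applies. ∎

We measure how far $\mathcal D$ is from being downward closed by a set of pairs of numbers.

**Definition 3.4.** A pair $(m,n)$ with $1\le m<n$ is a *gap* of $\mathcal D$ if there are $D\in\mathcal D$ and tuples $v_1,\dots,v_n$, not necessarily distinct, with $\{v_1,\dots,v_m\}\notin D$ and $\{v_1,\dots,v_n\}\in D$.

**Lemma 3.5.** *The gaps of $\mathcal D$ form an upward closed subset of $\{(m,n)\mid 1\le m<n\}$ in the componentwise order. Every upward closed subset arises in this way from a finite set of atoms.*

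*Proof.* Let $v_1,\dots,v_n$ and $D$ witness the gap $(m,n)$. Repeating $v_n$ shows that $(m,n+1)$ is a gap. Suppose that $m+1<n$. If $\{v_1,\dots,v_{m+1}\}\notin D$, the same sequence witnesses $(m+1,n)$. Otherwise the sequence $v_1,\dots,v_m,v_m,v_{m+1},\dots,v_{m+1}$ of length $n$ does.

For the second claim, choose $r$ with $2^r\ge n$ and let
$$G_{m,n}:=\{S\subseteq\{0,1\}^r\mid |S|<m\text{ or }|S|\ge n\}.$$
The gaps of this atom are exactly the pairs above or equal to $(m,n)$. By Dickson's lemma, an upward closed set has finitely many minimal elements, and we take one such atom for each. ∎

**Definition 3.6.** Consider pairs $(S,T)$ of teams with $S\subseteq T$. A *move* leads from $(S,T)$ either to $(R[S],R[T])$, or to $(S\cap A,T\cap A)$ for some $A\subseteq W_k$. A pair is *critical* if $(|S|,|T|)$ is a gap of $\mathcal D$. We call $S$ a *faithful subteam* of $T$, written $S\sqsubseteq T$, if $S\subseteq T$ and no critical pair can be reached from $(S,T)$ in zero or more moves.

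**Lemma 3.7.** *If $S\sqsubseteq T$, then every formula of $\mathcal{ML}(\mathcal D,\sqcup)$ true in $T$ is true in $S$. Otherwise some formula of $\mathcal{ML}(\mathcal D)$ is true in $T$ and false in $S$.*

*Proof.* We prove the first claim by induction on the formula, for all pairs at once. Note that moves preserve $\sqsubseteq$. The cases of classical formulas, $\wedge$ and $\sqcup$ are immediate.

- If $T\models D(\mathsf a)$ and $S\not\models D(\mathsf a)$, then listing the values $\mathsf a(w)$ for $w\in T$, beginning with the worlds of $S$, shows that $(S,T)$ is critical.
- If $T=T_1\cup T_2$ with $T_i\models\phi_i$, then $S\cap T_i\sqsubseteq T_i$. Hence $S\cap T_i\models\phi_i$, and $S\models\phi_1\vee\phi_2$.
- For $\Box\phi$, use $R[S]\sqsubseteq R[T]$.
- If $U$ is a successor team of $T$ satisfying $\phi$, then $R[S]\cap U$ is a successor team of $S$. The pair $(R[S]\cap U,U)$ is reached in two moves, so $S\models\Diamond\phi$.

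For the second claim, if $S\not\subseteq T$ we take $\langle T\rangle$. Otherwise we argue by induction on the number of moves to a critical pair. Every set of worlds is classically definable, so a suitable $\mathsf a$ assigns any prescribed tuples to the worlds of $T$. Thus a critical pair is separated by some $D(\mathsf a)$.

If $\phi$ separates $(R[S],R[T])$, then $\Box\phi$ separates $(S,T)$. If $\phi$ separates $(S\cap A,T\cap A)$, we use $(\phi\wedge\langle A\rangle)\vee\langle W_k\setminus A\rangle$. This formula holds in a team $U$ iff $U\cap A\models\phi$. ∎

**Theorem 3.8.** *A $k$-property is definable in $\mathcal{ML}(\mathcal D,\sqcup)$ iff its family is closed under faithful subteams. The logic $\mathcal{ML}(\mathcal D',\sqcup)$ is at least as expressive as $\mathcal{ML}(\mathcal D,\sqcup)$ iff every gap of $\mathcal D$ is a gap of $\mathcal D'$.*

*Proof.* Definable families are closed under faithful subteams by Lemma 3.7. Conversely, let $P$ be so closed. For $T\in P$ and $S\notin P$, the lemma gives a formula $\phi_{T,S}$ true in $T$ and false in $S$. Then $\bigsqcup_{T\in P}\bigwedge_{S\notin P}\phi_{T,S}$ defines $P$ in $M_k$, and Lemma 3.3 applies.

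More gaps give fewer faithful subteams, and hence more definable properties. Suppose that $(m,n)$ is a gap of $\mathcal D$ but not of $\mathcal D'$. For $X$ large enough, take teams $S\subseteq T$ of $M_0$ of sizes $m$ and $n$. Moves in $M_0$ do not increase sizes. By Lemma 3.5, $S$ is therefore a faithful subteam of $T$ for $\mathcal D'$, whereas $(S,T)$ is critical for $\mathcal D$. Lemma 3.7 now separates the two logics. ∎

Thus the logics $\mathcal{ML}(\mathcal D,\sqcup)$ form a countably infinite lattice, and each is generated by $\sqcup$ and finitely many atoms $G_{m,n}$.

### 3.3 $\mathcal{ML}(\perp)$

We now let $\mathcal D$ be the set of all independence atoms, and do without $\sqcup$.

**Lemma 3.9.** *Suppose that $\mathsf a\perp_{\mathsf c}\mathsf b$ is false in $\{s,t\}$ and true in $T\supseteq\{s,t\}$. Then $T\setminus\{s,t\}$ contains a world that agrees with $s$ on $\mathsf a$ and a world that does not. The gaps of the independence atoms are the pairs $(m,n)$ with $m<n$, $m\ge2$ and $n\ge4$.*

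*Proof.* Since the atom fails in $\{s,t\}$, these worlds agree on $\mathsf c$ and differ on both $\mathsf a$ and $\mathsf b$. So $T$ has worlds with the values $(\mathsf a(s),\mathsf b(t))$ and $(\mathsf a(t),\mathsf b(s))$, and neither of them is $s$ or $t$.

In particular, $(2,3)$ is not a gap. No pair $(1,n)$ is a gap, since singletons satisfy all independence atoms. The sequence $11,00,10,01$ shows that $(2,4)$ is a gap of $p\perp q$. Now apply Lemma 3.5. ∎

So a pair $S\subsetneq T$ is now critical iff $|S|\ge2$ and $|T|\ge4$. Closure under faithful subteams is not sufficient for definability, however. Roughly, a formula that accepts $\{s\}$ and $\{t\}$ but rejects $\{s,t\}$ must use one and the same atom for the larger teams it accepts. By Lemma 3.9, that atom colours the remaining worlds with two colours. The following definition also accounts for atoms that lie under modalities.

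**Definition 3.10.** Let $s\neq t$, and let $F$ be a set of teams that each contain $s$ and $t$. A team $T\in F$ is *tied* if every $U\subseteq T$ that meets $\{s,t\}$ has one of $\{s\},\{t\},\{s,t\}$ as a faithful subteam. Let $F^\circ$ be the set of tied members of $F$. We call $F$ *detachable* from $\{s,t\}$ if one of the following holds.

- **(a)** The worlds can be coloured with two colours so that both colours occur in $T\setminus\{s,t\}$ for every $T\in F^\circ$.
- **(b)** Neither of $R[s]$ and $R[t]$ includes the other, $|R[\{s,t\}]|\ge3$, and $R[T]\ne R[\{s,t\}]$ for every $T\in F^\circ$.
- **(c)** $R[s]=\{s'\}$ and $R[t]=\{t'\}$ with $s'\ne t'$, and $\{R[T]\mid T\in F^\circ\}$ is detachable from $\{s',t'\}$.

The recursion in (c) terminates because $M_k$ has no infinite paths. Note that $F$ is detachable iff $F^\circ$ is.

**Theorem 3.11 (Expressive power of $\mathcal{ML}(\perp)$).** *A $k$-property is definable in $\mathcal{ML}(\perp)$ iff its family $P$ satisfies the following conditions.*

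- **(C1)** *$P$ is closed under faithful subteams.*
- **(C2)** *If $\{s\},\{t\}\in P$ and $\{s,t\}\notin P$, then $\{T\in P\mid s,t\in T\}$ is detachable from $\{s,t\}$.*

The proof needs two lemmas. The first shows that any one team with at least three worlds can be excluded without excluding anything else.

**Lemma 3.12.** *The logic $\mathcal{ML}(\perp)$ has the following formulas.*

1. *For $s\ne t$ and disjoint $A,B\subseteq W_k\setminus\{s,t\}$, a formula $\gamma(s,t;A,B)$ that is true in $T$ iff $\{s,t\}\not\subseteq T$ or $T$ meets both $A$ and $B$.*
2. *For $|S|\ge3$, a formula $\nu_S$ that is true in $T$ iff $T\ne S$.*

*Proof.* (1) Let $C:=\{s,t\}\cup A\cup B$ and
$$\gamma(s,t;A,B):=\Big(\langle C\rangle\wedge\big(\langle\{s\}\cup A\rangle\perp\langle\{s\}\cup B\rangle\big)\Big)\vee\langle W_k\setminus\{s,t\}\rangle .$$
The arguments of the atom take the values $11$ at $s$, $00$ at $t$, $10$ on $A$ and $01$ on $B$. Suppose that $s,t\in T$. The part of $T$ given to the left disjunct must contain $s$ and $t$, so it must meet $A$ and $B$. If $T$ meets both, then $T\cap C$ is a suitable left part. If $\{s,t\}\not\subseteq T$, then $T\cap\{s,t\}$ is a suitable left part.

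(2) Choose $Z\subseteq S$ with $|Z|=3$, and let $O:=W_k\setminus S$. Let $\delta$ be the conjunction of $\langle Z\cup O\rangle$ and the formulas $\gamma(s,t;\{u\},O)$ for all enumerations $s,t,u$ of $Z$. A team $U\subseteq Z\cup O$ satisfies $\delta$ iff either $|U\cap Z|\le1$, or $U$ includes $Z$ and meets $O$. Put
$$\nu_S:=\delta\vee\mathrm{max}_{|S|-2}(S),$$
writing $\mathrm{dep}(\beta)$ as $\beta\perp\beta$.

If $T=S$, the left part has at most one world and the right part at most $|S|-2$, so $\nu_S$ fails. If $T\supsetneq S$, split $T$ into $T\cap(Z\cup O)$ and $S\setminus Z$. If $S\not\subseteq T$, give one world of $T\cap Z$ to the left part, if there is one, and all other worlds to the right part. ∎

**Lemma 3.13 (Detachment).** *Let $s$, $t$ and $F$ be as in Definition 3.10. Then $F$ is detachable from $\{s,t\}$ iff some formula of $\mathcal{ML}(\perp)$ is true in $\{s\}$, in $\{t\}$ and in every member of $F$, but false in $\{s,t\}$.*

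We derive the theorem from this lemma first, and prove the lemma afterwards.

*Proof of Theorem 3.11.* The conditions are necessary by Lemmas 3.7 and 3.13. Suppose that they hold. For each $S\notin P$ we find a formula that is true in all members of $P$ and false in $S$. The conjunction of these formulas defines $P$ in $M_k$, which suffices by Lemma 3.3. There are three cases.

If $|S|\ge3$, take $\nu_S$.

Suppose that $|S|\le2$ and $\{s\}\notin P$ for some $s\in S$. By (C1) and Lemma 3.7, each $T\in P$ satisfies a formula $\phi_T$ that is false in both $\{s\}$ and $S$. The formula $\bigvee_{T\in P}\phi_T$ is true in all members of $P$. It is false in $S$, because a part containing $s$ would have to be $\{s\}$ or $S$.

Finally, suppose that $S=\{s,t\}$ with $\{s\},\{t\}\in P$. By (C2), Lemma 3.13 gives a formula $\phi$ for $F=\{T\in P\mid s,t\in T\}$. Then $\phi\vee\langle W_k\setminus S\rangle$ is false in $S$. It is true in the members of $F$ and in all teams that do not include $S$. ∎

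*Proof of Lemma 3.13.* $\Longrightarrow$: We follow the recursion in Definition 3.10. First we find a formula $\phi$ that is true in $\{s\}$, $\{t\}$ and the members of $F^\circ$, and false in $\{s,t\}$.

- In case (a), take $\gamma(s,t;A,B)$, where $A$ and $B$ are the colour classes with $s$ and $t$ removed.
- In case (b), take $\Box\nu_{R[\{s,t\}]}$.
- In case (c), take $\Box\phi'$, where $\phi'$ is given by the induction hypothesis.

Each $T\in F\setminus F^\circ$ has a subteam $U_T$ that meets $\{s,t\}$ and has no nonempty subset of $\{s,t\}$ as a faithful subteam. By Lemma 3.7, $U_T$ satisfies a formula $\psi_T$ that is false in all three of these sets. Consider
$$\phi\vee\bigvee_{T\in F\setminus F^\circ}\psi_T\vee\langle W_k\setminus\{s,t\}\rangle .$$
This formula is false in $\{s,t\}$, where only $\phi$ can receive a nonempty part. It is true wherever $\phi$ is. For $T\in F\setminus F^\circ$, give $U_T$ to $\psi_T$, give $T\setminus\{s,t\}$ to the last disjunct, and give $\{s,t\}\setminus U_T$ to $\phi$. The last of these sets has at most one world, so it satisfies $\phi$.

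$\Longleftarrow$: We prove the following by induction on $\phi$, for all $s$, $t$ and $F$.

> Suppose that $\phi$ is true in $\{s\}$ and $\{t\}$ and false in $\{s,t\}$, and that every $T\in F$ has a subteam $T'\supseteq\{s,t\}$ satisfying $\phi$. Then $F$ is detachable from $\{s,t\}$.

A classical formula cannot satisfy the assumptions. If $\phi$ is $\mathsf a\perp_{\mathsf c}\mathsf b$, colour each world according to whether it agrees with $s$ on $\mathsf a$. Then (a) holds by Lemma 3.9. If $\phi$ is a conjunction, apply the induction hypothesis to a conjunct that is false in $\{s,t\}$.

*Let $\phi=\phi_1\vee\phi_2$.* Both disjuncts are false in $\{s,t\}$. We may assume that $\{s\}\models\phi_1$. Then $\{t\}\not\models\phi_2$, since otherwise $\{s,t\}\models\phi$. Hence $\{t\}\models\phi_1$, and for the same reason $\{s\}\not\models\phi_2$. So $\phi_2$ is false in every nonempty subset of $\{s,t\}$.

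Let $T\in F^\circ$, and write $T'=T_1\cup T_2$ with $T_i\models\phi_i$. If $T_2$ met $\{s,t\}$, then a nonempty subset of $\{s,t\}$ would be a faithful subteam of $T_2$, as $T$ is tied. It would satisfy $\phi_2$ by Lemma 3.7, which is impossible. Thus $s,t\in T_1$. By the induction hypothesis for $\phi_1$, the set $F^\circ$ is detachable, and hence so is $F$.

*Let $\phi=\Box\psi$,* and put $S:=R[\{s,t\}]$. The formula $\psi$ is false in $S$ and true in $R[s]$, in $R[t]$ and in each $R[T']$. Hence neither of $R[s]$ and $R[t]$ includes the other, and $R[T]\supseteq R[T']\supsetneq S$ for all $T\in F$. If $|S|\ge3$, then (b) holds. Otherwise $R[s]=\{s'\}$ and $R[t]=\{t'\}$ with $s'\neq t'$. The induction hypothesis for $\psi$, with the subteams $R[T']\subseteq R[T]$, gives (c).

*Let $\phi=\Diamond\psi$,* with $S$ as before. No subset of $S$ that meets both $R[s]$ and $R[t]$ satisfies $\psi$. Some nonempty subset of $R[s]$ does satisfy $\psi$, so $R[s]\not\subseteq R[t]$. Symmetrically, $R[t]\not\subseteq R[s]$.

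For $T\in F$, choose a successor team $U$ of $T'$ satisfying $\psi$. It meets $R[s]$ and $R[t]$, so $U\not\subseteq S$, and therefore $R[T]\ne S$. If $|S|\ge3$, then (b) holds. Otherwise $R[s]=\{s'\}$ and $R[t]=\{t'\}$ with $s'\ne t'$, and $\psi$ is true in $\{s'\}$ and $\{t'\}$ and false in $\{s',t'\}$. Since $\{s',t'\}\subseteq U\subseteq R[T]$, the induction hypothesis for $\psi$ gives (c). ∎

**Corollary 3.14.**

1. *Every $k$-property agrees with a formula of $\mathcal{ML}(\perp)$ on all teams, in all models, that have at least three $k$-types.*
2. *Every formula of $\mathcal{ML}(\perp)$ is equivalent to one whose atoms all have the form $\alpha\perp\beta$.*
3. *The properties definable in $\mathcal{ML}(\perp)$ are not closed under global disjunction.*
4. *For every $n$ there is an undefinable property such that any $n$ members of its family lie in the family of a definable subproperty.*
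5. *It is NP-hard to decide whether a family on $W_0$, given as a list of teams, is definable in $\mathcal{ML}(\perp)$.*

*Proof.* For (1), take the conjunction of the formulas $\nu_S$ for $S\notin P$ with $|S|\ge3$. For (2), note that the atoms $\alpha\perp\beta$ already have all the gaps listed in Lemma 3.9. So no other atoms are needed in Lemma 3.7 or in the constructions above.

For the rest, let $k=0$. Fix distinct $s,t\in W_0$ and a hypergraph $H$ on $W_0\setminus\{s,t\}$ whose edges have at least two vertices. Let $P_H$ consist of the teams $\{s,t\}\cup e$ for $e\in H$, together with all teams of size at most two other than $\{s,t\}$.

In $M_0$, a subteam is faithful iff the pair itself is not critical. So $P_H$ satisfies (C1), and all teams containing $s$ and $t$ are tied. Only clause (a) can apply. Hence $P_H$ is definable iff $H$ is 2-colourable.

Now let $H$ be an odd cycle with more than $n$ edges. Then $P_H$ is undefinable, but $P_{H'}$ is definable for every proper subgraph $H'$. This gives (3) and (4). Item (5) follows from the NP-hardness of hypergraph 2-colouring [15]. ∎

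## 4 Interpolation

In this section, we prove the classification announced in the introduction. For a class $\mathfrak F$ of frames, write $\phi\models_{\mathfrak F}\psi$ if every team satisfying $\phi$ in a model based on a frame in $\mathfrak F$ also satisfies $\psi$. A logic has *Craig interpolation over $\mathfrak F$* if, whenever $\phi\models_{\mathfrak F}\psi$, it has a formula $\theta$ with $\phi\models_{\mathfrak F}\theta\models_{\mathfrak F}\psi$ whose symbols all occur in both $\phi$ and $\psi$. For $\mathcal{ML}$ this is the usual notion. A *cluster* is a nonempty frame in which every world sees every world.

**Theorem 4.1 (Classification).** *Let $\mathfrak F$ be a class of frames that contains all finite clusters and is closed under finite disjoint unions. For any set $\mathcal C$ of atoms and connectives, the following are equivalent.*

1. *$\mathcal{ML}(\mathcal C)$ has Craig interpolation over $\mathfrak F$.*
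2. *$\mathcal{ML}$ has Craig interpolation over $\mathfrak F$, and $\mathcal{ML}(\mathcal C)$ is expressively complete for one of $\mathbb F$, $\mathbb D$, $\mathbb U$, $\mathbb E$.*

Expressive completeness in (2) refers to all models. We fix $\mathfrak F$ and $\mathcal C$ as in the theorem. The main step is the following lemma, which turns any failure of a closure property into the simplest possible one.

**Lemma 4.2.** *Suppose that $\mathcal{ML}(\mathcal C)$ has Craig interpolation over $\mathfrak F$.*

1. *If some modality-free formula is not union closed, then some modality-free formula is equivalent to $\mathrm{dep}(p)$.*
2. *If some modality-free formula is not downward closed, then some modality-free formula is equivalent to $\triangledown p$.*

We return to its proof below. The other direction of the theorem is a transfer result. Over all frames, the positive results of [3] already cover $\mathcal{ML}(\mathrm{dep})$ and $\mathcal{ML}(\subseteq)$.

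**Lemma 4.3.** *Suppose that $\mathcal{ML}$ has Craig interpolation over $\mathfrak F$, and that $\mathcal{ML}(\mathcal C)$ is expressively complete for $\mathbb K\in\{\mathbb F,\mathbb D,\mathbb U,\mathbb E\}$. Then $\mathcal{ML}(\mathcal C)$ has Craig interpolation over $\mathfrak F$.*

*Proof.* All models in this proof are based on frames in $\mathfrak F$. Let $\phi\models_{\mathfrak F}\psi$, let $X_1$ and $X_2$ be the sets of symbols of $\phi$ and $\psi$, and let $k$ bound their depths. Call a $k$-type $a$ over $X_1$ *compatible* with a $k$-type $b$ over $X_2$ if some world satisfies $\chi_a\wedge\chi_b$.

For each incompatible pair, choose a classical interpolant for $\chi_a\models_{\mathfrak F}\neg\chi_b$. Let $\mathsf h$ list these finitely many formulas. If $\mathsf h(w)=\mathsf h(w')$, then the type of $w$ over $X_1$ is compatible with the type of $w'$ over $X_2$. Otherwise their interpolant would be true at $w$ and false at $w'$.

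Let $Q:=\{\mathsf h[T]\mid M,T\models\phi\text{ for some }M\}$. If $\phi$ is downward closed, so is $Q$. If $\phi$ is union closed, so is $Q$, since we may take disjoint unions of models. Hence some formula $\theta(X_1\cap X_2)$ of $\mathcal{ML}(\mathcal C)$ holds in exactly the teams $T$ with $\mathsf h[T]\in Q$. Clearly $\phi\models_{\mathfrak F}\theta$.

Suppose that $T'$ is nonempty and satisfies $\theta$. Choose $T\models\phi$ with $\mathsf h[T]=\mathsf h[T']$. Consider the pairs $(a,b)$ in which $a$ is the type over $X_1$ of some $w\in T$ and $b$ is the type over $X_2$ of some $w'\in T'$ with $\mathsf h(w)=\mathsf h(w')$. For each such pair, choose a world satisfying $\chi_a\wedge\chi_b$.

In the disjoint union of their models, these finitely many worlds form a team $T''$. It has the same types over $X_1$ as $T$, and the same types over $X_2$ as $T'$. By Lemma 2.4, $T''\models\phi$. Hence $T''\models\psi$, and so $T'\models\psi$. ∎

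*Proof of Theorem 4.1.* Lemma 4.3 shows that (2) implies (1). Assume (1). If $\theta$ is an interpolant of depth $k$ for classical formulas $\alpha\models_{\mathfrak F}\beta$, then $\bigvee\{\chi_a\mid M_k,\{a\}\models\theta\}$, formed over the symbols of $\theta$, is a classical interpolant. So $\mathcal{ML}$ has Craig interpolation over $\mathfrak F$.

Let $\mathbb K$ be the least of the four classes that contains all properties defined by modality-free formulas. By Lemma 4.2, there is a modality-free equivalent of $\mathrm{dep}(p)$ unless $\mathbb K\subseteq\mathbb U$, and of $\triangledown p$ unless $\mathbb K\subseteq\mathbb D$. Substitute these into the normal forms of Proposition 3.1. It follows that every property in $\mathbb K$ is definable, and that every $0$-property in $\mathbb K$ is definable by a modality-free formula.

It remains to show, by induction, that every formula defines a property in $\mathbb K$. The cases of classical formulas and of $\wedge,\vee,\Diamond,\Box$ are clear. An atom $D$ has the closure properties of $\mathbb K$ because $D(q_1,\dots,q_r)$ is modality-free, and they pass to $D(\mathsf a)$.

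Consider $c(\phi_1,\dots,\phi_n)$, and let $P_i$ be the family of $\phi_i$ on a common $W_k$. Choose a surjection $g:\{0,1\}^r\to W_k$ for some $r$, and identify $\{0,1\}^r$ with the set of $0$-types over $r$ symbols. By the induction hypothesis, each $g^*P_i$ has the closure properties of $\mathbb K$. So it is the family of a modality-free formula $\delta_i$.

By equation (1), the modality-free formula $c(\delta_1,\dots,\delta_n)$ has the family $g^*c_{W_k}(P_1,\dots,P_n)$. This family therefore has the closure properties of $\mathbb K$. As $g$ is surjective, so does $c_{W_k}(P_1,\dots,P_n)$. ∎

We now prove the main lemma. We construct entailments that leave an interpolant no freedom on certain models, a device familiar from the $\Delta$-closure of abstract model theory [16]. The point specific to modal logic is that the successors of a single world can carry an entire counterexample to a closure property.

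*Proof of Lemma 4.2.* Let $\delta(q_1,\dots,q_r)$ be the given modality-free formula, and let $D$ be its family, viewed as a family on $\{0,1\}^r$. Let $\mathsf y$ and $\mathsf z$ be disjoint $r$-tuples of symbols other than $p$. For $v\in\{0,1\}^r$, let $\mathsf y^v$ be the conjunction of literals saying that $\mathsf y$ has the value $v$. For $A\subseteq\{0,1\}^r$, the classical formula
$$\mathrm{suc}_A(\mathsf y):=\bigwedge_{v\in A}\Diamond\mathsf y^v\wedge\Box\bigvee_{v\in A}\mathsf y^v$$
holds at $w$ iff $\mathsf y[R[w]]=A$. Put
$$\rho_{A,B}(\mathsf y):=(p\wedge\mathrm{suc}_A(\mathsf y))\vee(\neg p\wedge\mathrm{suc}_B(\mathsf y)).$$

For nonempty $A$ and $B$, let $N_{A,B}$ be the disjoint union of two clusters with domains $A$ and $B$. The symbol $p$ is true exactly on the first cluster, and both $\mathsf y$ and $\mathsf z$ take the value $v$ at each world $v$. The frame of $N_{A,B}$ is in $\mathfrak F$. Fix a world $a$ in the first cluster and a world $b$ in the second.

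For a formula $\theta(p)$, let $\theta^-$ be obtained by erasing all modalities. Over $\{p\}$, the worlds $a$ and $b$ are bisimilar to the two worlds of a model whose accessibility relation is the identity. In that model $\theta$ and $\theta^-$ are equivalent. By Lemma 2.4, $\theta$ and $\theta^-$ therefore agree on $\{a\}$, $\{b\}$ and $\{a,b\}$. Since $\theta^-$ is modality-free, its values on these three teams determine it up to equivalence.

(1) Choose $A,B\in D$ with $A\cup B\notin D$. Both sets are nonempty. Let
$$\phi:=\rho_{A,B}(\mathsf y)\wedge\Box\delta(\mathsf y),\qquad \psi:=\neg\rho_{A,B}(\mathsf z)\vee\big(\rho_{A,B}(\mathsf z)\wedge\Box\delta(\mathsf z)\big).$$
If $T\models\phi$, then $p$ is constant on $T$, since otherwise $\mathsf y[R[T]]=A\cup B$. The worlds of $T$ satisfying $\rho_{A,B}(\mathsf z)$ then form a team $U$ with $\mathsf z[R[U]]\in\{\emptyset,A,B\}\subseteq D$. Hence $\phi\models\psi$.

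Let $\theta(p)$ be an interpolant. In $N_{A,B}$, the teams $\{a\}$ and $\{b\}$ satisfy $\phi$, while $\{a,b\}$ does not satisfy $\psi$. Thus $\theta^-\equiv\mathrm{dep}(p)$.

(2) Some member of $D$ has a subset outside $D$. Passing from the subset to the member one element at a time, we find $B\notin D$ and a tuple $u$ with $A:=B\cup\{u\}\in D$. Note that $B\neq\emptyset$. Let
$$\sigma:=\neg p\wedge\Box\neg p\wedge\mathrm{suc}_B(\mathsf z),\qquad \pi:=p\wedge\Box p\wedge\Diamond\top .$$
Let $\mathsf e$ be the tuple whose $i$th formula is $p\vee z_i$ if $u_i=1$, and $\neg p\wedge z_i$ if $u_i=0$. Thus $\mathsf e$ has the value $u$ where $p$ is true, and the value of $\mathsf z$ elsewhere. Put
$$\phi:=\rho_{A,B}(\mathsf y)\wedge(\neg p\vee\Box p)\wedge\Box\delta(\mathsf y),\qquad \psi:=\neg\sigma\vee\big((\sigma\vee\pi)\wedge\Box\delta(\mathsf e)\big).$$

We show that $\phi\models\psi$. Let $T\models\phi$. If no world of $T$ satisfies $\sigma$, then $T\models\neg\sigma$ and we are done. Otherwise $T$ is nonempty. It must contain a world where $p$ is true, as otherwise $\mathsf y[R[T]]=B\notin D$. This world satisfies $\pi$. The worlds of $T$ satisfying $\sigma\vee\pi$ therefore form a team $U$ with $\mathsf e[R[U]]=B\cup\{u\}\in D$. The remaining worlds satisfy $\neg\sigma$, so $T\models\psi$.

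Let $\theta(p)$ be an interpolant. In $N_{A,B}$, the teams $\{a\}$ and $\{a,b\}$ satisfy $\phi$. The team $\{b\}$ does not satisfy $\psi$, because $b$ satisfies $\sigma$ and $\mathsf e[R[b]]=B$. Thus $\theta^-\equiv\triangledown p$. ∎

Modal logic has Craig interpolation over the frames of each of $\mathsf K$, $\mathsf T$, $\mathsf{K4}$, $\mathsf{S4}$ and $\mathsf{S5}$ (see [5]). So in each of these cases exactly four logics $\mathcal{ML}(\mathcal C)$ have it. Over all frames we can say more. Recall that an interpolant is *uniform* if it depends only on $\phi$ and the set of symbols that may be shared.

**Corollary 4.4.** *Over all frames, the following are equivalent: $\mathcal{ML}(\mathcal C)$ has Craig interpolation; it has uniform interpolation; it is expressively equivalent to one of $\mathcal{ML}$, $\mathcal{ML}(\mathrm{dep})$, $\mathcal{ML}(\subseteq)$ and $\mathcal{ML}(\mathrm{dep},\subseteq)$.*

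*Proof.* By Theorem 4.1 and Corollary 3.2, it remains to obtain uniform interpolants in the four logics. The logic $\mathsf K$ has uniform interpolation [7, 19]. In the proof of Lemma 4.3, use types of depth that of $\phi$ over $X_1$ and of depth that of $\psi$ over $X_2$, and let $\mathsf h$ list uniform interpolants of the formulas $\chi_a$. Then $\theta$ does not depend on $\psi$. ∎

For atoms, interpolation can be read off from the teams with at most two elements.

**Corollary 4.5.** *Let $\mathcal D$ be a set of atoms. The logic $\mathcal{ML}(\mathcal D)$ has Craig interpolation over all frames iff both of the following hold.*

1. *All atoms in $\mathcal D$ are union closed, or there are $D\in\mathcal D$ and $s,t$ with $\{s\},\{t\}\in D$ and $\{s,t\}\notin D$.*
2. *All atoms in $\mathcal D$ are downward closed, or there are $D\in\mathcal D$ and $s,t$ with $\{s\}\notin D$ and $\{s,t\}\in D$.*

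*In particular, $\mathcal{ML}(\perp)$ does not have Craig interpolation.*

*Proof.* Given $s$ and $t$, let $\mathsf a$ be a tuple of formulas in $p$ with value $t$ where $p$ is true and value $s$ elsewhere. A witness as in (1) gives $D(\mathsf a)\equiv\mathrm{dep}(p)$. A witness as in (2) gives $D(\mathsf a)\vee p\equiv\triangledown p$. If both conditions hold, Proposition 3.1 shows that $\mathcal{ML}(\mathcal D)$ is expressively complete for the least of the four classes containing its atoms. So it has interpolation.

Conversely, suppose that there is no witness as in (1). By induction, every modality-free formula true in $\{w\}$ and $\{w'\}$ is then true in $\{w,w'\}$. So none is equivalent to $\mathrm{dep}(p)$. Similarly, if there is no witness as in (2), every modality-free formula true in $\{w,w'\}$ is true in $\{w\}$. So none is equivalent to $\triangledown p$. Lemma 4.2 now shows that both conditions are necessary.

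Independence atoms hold in all singletons and are not downward closed, so they violate (2). ∎

Finally, we show how many logics the classification rules out.

**Proposition 4.6.** *There are $2^{\aleph_0}$ pairwise expressively inequivalent logics $\mathcal{ML}(\mathcal D)$.*

*Proof.* Let $H$ be a finite graph with at least one edge. Regard its vertices and two further points $s_H,t_H$ as distinct elements of some $\{0,1\}^r$. Let $D_H$ be the atom consisting of the sets that omit $s_H$, omit $t_H$, or include an edge of $H$. We claim that if $D_H(q_1,\dots,q_r)$ is definable from atoms $D_G$ with $G\in\mathcal G$, then $H$ has a homomorphism to some $G\in\mathcal G$.

By evaluating in models whose accessibility relation is the identity, we may erase the modalities from the definition. Work in the model with domain $\{0,1\}^r$, and write $s,t$ for $s_H,t_H$. Each $D_G$ contains all singletons. By induction, a modality-free formula true in a team is therefore true in its singleton subteams.

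Choose a minimal subformula $\phi$ of the definition with the following properties: it is true in $\{s\}$ and $\{t\}$, it is false in $\{s,t\}$, and for each edge $e$ it is true in a team $T_e$ with $\{s,t\}\subseteq T_e\subseteq\{s,t\}\cup e$. The whole definition has these properties, so $\phi$ exists. Clearly $\phi$ is neither classical nor a conjunction.

Suppose that $\phi=\phi_1\vee\phi_2$. As in the proof of Lemma 3.13, we may assume that both singletons satisfy $\phi_1$ and neither satisfies $\phi_2$. The part of $T_e$ satisfying $\phi_2$ then omits $s$ and $t$, so $\phi_1$ contradicts minimality.

Hence $\phi$ is an atom $D_G(\mathsf a)$. Its failure in $\{s,t\}$ means that $\mathsf a[\{s,t\}]=\{s_G,t_G\}$. Its truth in $T_e$ then means that $\mathsf a[e]$ is an edge of $G$. This proves the claim, since isolated vertices may be mapped anywhere.

By [4], there are finite graphs of arbitrarily large girth and chromatic number. So there are nonbipartite graphs $H_0,H_1,\dots$ whose chromatic numbers and odd girths both strictly increase. None of them has a homomorphism to another. By the claim, distinct subsets of $\{D_{H_i}\mid i\in\mathbb N\}$ give inequivalent logics. ∎

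## 5 Concluding remarks and directions for further research

We have shown that modal dependence logic and modal inclusion logic are singled out, among continuum many extensions of modal logic, by interpolation and one closure property each. Modal independence logic lies strictly between $\mathcal{ML}(\mathrm{dep})$ and $\mathcal{ML}(\mathrm{dep},\subseteq)$. Theorem 3.11 says exactly which properties it misses, and Corollary 3.14 explains why no closure condition like those of [9, 10] describes it.

Some assumption on the frames is needed in Theorem 4.1. Over frames whose accessibility relation is the identity, the modalities are redundant, and each of the infinitely many logics $\mathcal{ML}(G_{m,m+1},\sqcup)$ has interpolation. Indeed, by Theorem 3.8 and Lemma 3.3, its modality-free formulas define exactly the families that contain all subsets of size less than $m$ of their members. This condition passes to the family $Q$ in the proof of Lemma 4.3. So the classification has no direct propositional counterpart. It would be interesting to determine all frame classes for which it holds.

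We have assumed throughout the lax semantics, the empty team property, and atoms with arbitrary classical arguments. Our results do not cover independence atoms whose arguments are restricted to propositional symbols, as in [12, 21]. Nor do they cover logics with the nonemptiness atom, such as those of [1]. A classification of the latter by interpolation is a natural next step.
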